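\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\ir}{int}
\DeclareMathOperator{\cone}{Cone}

\begin{document}
\title[Asymptotic $H$-Plateau problem: a short proof]{A short solution of the asymptotic Plateau problem for prescribed mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casteras, Holopainen, and Ripoll constructed hypersurfaces with prescribed generalized mean curvature and prescribed asymptotic boundary in Cartan-Hadamard manifolds that have a negative curvature upper bound and satisfy the strict convexity condition. We give a short proof of their theorem. All the estimates come from one inequality, obtained by comparing a minimizer with a convex combination of two characteristic functions. Their multiplicity result is recovered as well.
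\end{abstract}

\maketitle

\section{Introduction}
This note gives a short proof of the existence theorem of Casteras, Holopainen, and Ripoll \cite{CHR} for the asymptotic $H$-Plateau problem. Throughout, $N$ is a Cartan-Hadamard manifold of dimension $n\ge2$, that is, a complete simply connected Riemannian manifold with sectional curvatures $K_N\le0$. Its compactification $\overline N=N\cup\partial_\infty N$ carries the cone topology \cite{EO}. For $S\subset N$, the set $\partial_\infty S$ consists of the points at infinity in the closure of $S$. The symbols $\ir$ and $\bd$ refer to the topology of $\partial_\infty N$.

The \emph{strict convexity condition (SC condition)} of Ripoll and Telichevesky \cite{RT} says that a small neighborhood of any point at infinity can be removed so as to leave a convex set. Precisely, whenever $W\subset\partial_\infty N$ is relatively open and $x\in W$, some $C^2$ open set $\Omega\subset N$ with convex complement satisfies $x\in\ir\partial_\infty\Omega\subset W$. As in \cite{RT,CHR3,CHR}, it is understood that $\Omega$ is the part in $N$ of a neighborhood of $x$, so that $x\notin\partial_\infty(N\setminus\Omega)$; see Remark~\ref{rmkSC}.

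The asymptotic Plateau problem for area minimizers was first solved by Anderson \cite{And} in the hyperbolic space. His theorem was carried over to variable curvature by Lang and by Bangert and Lang \cite{Lang1,BL,Lang}, to manifolds with the SC condition in \cite{CHR3}, and recently to asymptotically locally hyperbolic manifolds by Wood \cite{Wood}. For constant mean curvature in the hyperbolic space, see Tonegawa \cite{Tone}, Alencar and Rosenberg \cite{AR}, and Coskunuzer \cite{Cos}. The two theorems below are the main results of \cite{CHR}.

\begin{theorem}\label{main1}
Assume that $N$ satisfies the SC condition and that $K_N\le-\alpha^2$ for some $\alpha>0$. Let $\partial_\infty N$ be the disjoint union of $U$, $U'$, and $L$, where $U,U'$ are relatively open and $L=\bd U=\bd U'$. Let $H\colon N\to\R$ be continuous, with $|H|\le H_0<(n-1)\alpha$. Then there is an open set $Q\subset N$ of locally finite perimeter such that $M=\partial Q$ has generalized mean curvature $H$ towards $N\setminus Q$, and
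\[
\partial_\infty Q=U\cup L,\qquad \partial_\infty M=L.
\]
Moreover, $Q$ is a local minimizer of the functional \eqref{massari}.
\end{theorem}

\begin{theorem}\label{main2}
If, in addition, $H$ is a positive constant, then there are disjoint open sets $Q_1,Q_2\subset N$ of locally finite perimeter such that $M_j=\partial Q_j$ has generalized mean curvature $H$ towards $N\setminus Q_j$ and $\partial_\infty M_j=L$ for $j=1,2$. When $n\le7$, also $M_1\cap M_2=\emptyset$.
\end{theorem}

The proof in \cite{CHR} spans rectifiable cycles on large spheres by minimizing currents. Its main step is a maximum principle, proved by smooth approximation followed by a possibly infinite sequence of deformations and smoothings. That procedure is run a second time to trap the minimizers near a convex hull of $L$, and a linking argument gives $L\subset\partial_\infty M$.

We keep the exhaustion by balls, and we keep the distance to a convex set as the barrier, as in \cite{RT,CHR}. The rest is replaced by the inequality \eqref{key}, which follows from the product rule. With one test function it gives the maximum principle in a line of computation. With others it gives the perimeter bounds and the openness of $Q$, and it passes to limits by lower semicontinuity. The inclusion $L\subset\partial_\infty M$ then holds because cones are connected. No result of \cite{CHR} is used, and Theorem~\ref{main1} needs no regularity theory.

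The individual devices are classical, and our contribution is their arrangement. The passage from minimizing functions to their level sets goes back to Bombieri, De Giorgi, and Giusti \cite{BDG}. Interpolation between two competitors by a cut-off function is standard in compactness proofs; see for instance Huisken and Ilmanen \cite[Theorem 2.1]{HI}. Lemma~\ref{maxpr} is a weighted form of the subcalibration argument, see De Philippis and Paolini \cite{DP}, and Lemma~\ref{open} is De Giorgi's density argument.

Section~\ref{gmc} contains the inequality, the maximum principle, and the construction of an open representative. The SC condition and the bound $K_N\le-\alpha^2$ enter only in Section~\ref{app}, where we prove a trapping lemma and then the two theorems.

\section{Generalized mean curvature and a maximum principle}\label{gmc}
In this section $H\colon N\to[-H_0,H_0]$ is continuous. We write $m$ for the Riemannian volume and $|Df|$ for the variation measure of $f\in BV_\loc(N)$. If $E$ has locally finite perimeter, then $\mu_E=|D\chi_E|$ is its perimeter measure and $\nu$ is its outer unit normal. A \emph{test function} is a non-negative Lipschitz function with compact support.

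We use the following textbook facts. They are local; see \cite[Chapter 3]{AFP}, and \cite{KV} for a treatment on manifolds.
\begin{enumerate}
\item[(a)] A uniformly bounded sequence $f_k$ with locally uniformly bounded variation has a subsequence converging in $L^1_\loc$ to some $f\in BV_\loc$. Along it, $|Df|(O)\le\liminf|Df_k|(O)$ for open sets $O$, and hence $\int\eta\,d|Df|\le\liminf\int\eta\,d|Df_k|$ for test functions $\eta$.
\item[(b)] The co-area formula $|Df|(O)=\int_\R\mu_{\{f>t\}}(O)\,dt$ holds. So does the product rule $D(\eta f)=\eta\,Df+f\nabla\eta\,m$ for Lipschitz $\eta$.
\item[(c)] For each ball there is $c>0$ such that $c\|f\|_{n/(n-1)}\le|Df|(N)$ for all $f\in BV$ supported in that ball.
\item[(d)] We have $\int_E\diver X\,dm=\int\langle X,\nu\rangle\,d\mu_E$ for compactly supported $C^1$ vector fields $X$. The measure $\mu_E$ is the restriction of $\cH^{n-1}$ to the \emph{essential boundary}, the set of points where neither $E$ nor $N\setminus E$ has density zero.
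\end{enumerate}

For a bounded open set $O$, Massari's functional \cite{Mas} is
\begin{equation}\label{massari}
\cF(f;O)=|Df|(O)+\int_O Hf\,dm,\qquad \cF(E;O)=\cF(\chi_E;O).
\end{equation}
We call $E$ a \emph{local minimizer} if $\cF(E;O)\le\cF(G;O)$ whenever $E\sd G\Subset O$. Comparing $E$ with its images under the flow of a compactly supported smooth vector field $X$, one obtains the first variation formula \cite[Theorem 17.5 and Proposition 17.8]{Mag}
\begin{equation}\label{firstvar}
\int\big(\diver X-\langle\nabla_\nu X,\nu\rangle\big)\,d\mu_E=-\int\langle X,H\nu\rangle\,d\mu_E.
\end{equation}
The boundary $M$ of an open set $E$ has \emph{generalized mean curvature $H$ towards $N\setminus E$} if $\mu_E=\cH^{n-1}\llcorner M$ and \eqref{firstvar} holds for all such $X$. Where $M$ is $C^2$, this says that its mean curvature vector is $H\nu$.

Let $A$ have locally finite perimeter, let $B$ be an open ball, and let $O\supset\overline B$ be bounded and open. A \emph{minimizer in $B$ with data $A$} is a set that minimizes $\cF(\cdot\,;O)$ among the sets $E$ with $E\setminus B=A\setminus B$. The choice of $O$ is irrelevant, since changing it adds a constant. For a test function $\eta$ we put
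\[
\cF_\eta(E)=\int\eta\,d\mu_E+\int_E\eta H\,dm.
\]

\begin{lemma}\label{keylemma}
A minimizer in $B$ with data $A$ exists. Every such minimizer $E$ satisfies
\begin{equation}\label{key}
\cF_\eta(E)\le\cF_\eta(G)+\int_{E\sd G}|\nabla\eta|\,dm
\end{equation}
for all sets $G$ of locally finite perimeter and all test functions $\eta$ that vanish on $(A\sd G)\setminus B$.
\end{lemma}

\begin{proof}
Let $\cA$ be the class of functions $f\in BV_\loc(N)$ with $0\le f\le1$ and $f=\chi_A$ outside $B$. By (a), $\cF(\cdot\,;O)$ attains its minimum over $\cA$ at some $f$. The co-area formula and Fubini's theorem give
\[
\cF(f;O)=\int_0^1\cF(\{f>t\};O)\,dt,
\]
and $\chi_{\{f>t\}}\in\cA$ for almost every $t\in(0,1)$. Hence almost every level set also attains this minimum. So minimizing sets exist, and each of them minimizes over all of $\cA$.

To prove \eqref{key}, we may scale $\eta$ and enlarge $O$ so that $\eta\le1$ and $\spt\eta\subset O$. Then $g=(1-\eta)\chi_E+\eta\chi_G$ belongs to $\cA$, and by the product rule
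\[
|Dg|\le(1-\eta)\mu_E+\eta\mu_G+\chi_{E\sd G}|\nabla\eta|\,m.
\]
Therefore $0\le\cF(g;O)-\cF(E;O)\le\cF_\eta(G)-\cF_\eta(E)+\int_{E\sd G}|\nabla\eta|\,dm$.
\end{proof}

For $G=\emptyset$, the inequality \eqref{key} reads
\begin{equation}\label{cacc}
\int\eta\,d\mu_E\le\int_E\big(|\nabla\eta|-\eta H\big)\,dm.
\end{equation}
Note also that minimality and \eqref{key} are both preserved when all sets are replaced by their complements and $H$ by $-H$. We refer to this as \emph{symmetry}.

We can now prove the maximum principle.

\begin{lemma}\label{maxpr}
Let $u\colon N\to\R$ be continuous and of class $C^2$ near $\{u\ge0\}$, with $|\nabla u|=1$ and $\Delta u>|H|$ on $\{u>0\}$. Suppose that $A\subset\{u\le0\}$. Then every minimizer $E$ in a ball $B$ with data $A$ satisfies $m(E\cap\{u>0\})=0$.
\end{lemma}

\begin{proof}
The set $Z=E\cap\{u>0\}$ lies in $B$, because $E=A$ outside $B$. Take a smooth compactly supported $\zeta\ge0$ with $\zeta=1$ on $B$. Put $\eta=\zeta\,(u^+)^2$ and $X=\eta\nabla u$, with $X=0$ on $\{u\le0\}$. Both are $C^1$ and vanish on $\{u\le0\}$ together with their first derivatives. In particular $\eta=0$ on $A$, so \eqref{cacc} applies. Since $|X|=\eta$, and $\eta=u^2$ near $Z$, (d) and \eqref{cacc} give
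\[
\int_Z\big(2u+u^2\Delta u\big)\,dm=\int_E\diver X\,dm\le\int\eta\,d\mu_E\le\int_Z\big(2u-u^2H\big)\,dm.
\]
Thus $\int_Zu^2(\Delta u+H)\,dm\le0$. The integrand is positive on $Z$, so $m(Z)=0$.
\end{proof}

\begin{lemma}\label{open}
Let $E$ have locally finite perimeter and satisfy \eqref{key} for all $G$ and all test functions $\eta$. Let $Q$ be the largest open set in which $\chi_E=1$ almost everywhere. Then $m(Q\sd E)=0$, the set $Q$ is a local minimizer, and $\partial Q$ has generalized mean curvature $H$ towards $N\setminus Q$.
\end{lemma}

\begin{proof}
Let $Q'$ be the largest open set in which $\chi_E=0$ almost everywhere, and put $M=N\setminus(Q\cup Q')$. Fix $p\in M$. Then $v(t)=m(E\cap B(p,t))$ is positive for all $t>0$. For test functions supported in $B(p,1)$, we get from (c), the product rule, and \eqref{cacc} that
\[
c\|\eta\chi_E\|_{n/(n-1)}\le\int\eta\,d\mu_E+\int_E|\nabla\eta|\,dm\le\int_E\big(2|\nabla\eta|+H_0\eta\big)\,dm.
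\]
Let $\eta$ equal $1$ on $B(p,t)$ and decrease linearly in the radius to $0$ on $\partial B(p,t+h)$. As $h\to0$ we obtain $cv^{1-1/n}\le2v'+H_0v$ for almost every $t<1$. For small $t$ we have $H_0v^{1/n}\le c/2$, and so $(v^{1/n})'\ge c/(4n)$ almost everywhere. Since $v$ is non-decreasing, $v(t)\ge(ct/4n)^n$ for small $t$. By symmetry, $N\setminus E$ obeys the same bound.

It follows that $M$ is exactly the essential boundary of $E$. Hence $\mu_E=\cH^{n-1}\llcorner M$ by (d), and $m(M)=0$ by the Lebesgue density theorem. In particular $m(Q\sd E)=0$. Every ball centered on $M$ therefore meets $Q$, while $\partial Q$ misses the open sets $Q$ and $Q'$. So $\partial Q=M$.

Finally, suppose that $Q\sd G\Subset O$. Choose $\eta$ supported in $O$ and equal to $1$ near the closure of $Q\sd G$. Then the last term of \eqref{key} vanishes, and
\[
\cF(G;O)-\cF(Q;O)=\cF_\eta(G)-\cF_\eta(Q)\ge0.
\]
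Thus $Q$ is a local minimizer, and \eqref{firstvar} holds for it.
\end{proof}

\section{Solution of the asymptotic $H$-Plateau problem}\label{app}
From now on the hypotheses of Theorem~\ref{main1} are in force. If $L=\emptyset$, then one of $U,U'$ is the whole sphere, and the sets $N$ and $\emptyset$ prove both theorems. So we assume $L\ne\emptyset$.

We need one standard comparison estimate. Let $C\ne\emptyset$ be a closed convex set with $C^2$ boundary. Then $d=\dist(\cdot,C)$ is convex on $N$, and on $N\setminus C$ it is $C^2$ with
\begin{equation}\label{lap}
|\nabla d|=1,\qquad\Delta d\ge(n-1)\alpha\tanh(\alpha d);
\end{equation}
see \cite{Kas} or \cite[Theorems 4.2 and 4.3]{Choi}. Indeed, the shape operators $S$ of the level sets satisfy $S'+S^2\ge\alpha^2I$ along normal geodesics and $S\ge0$ on $\partial C$. Hence $S\ge\alpha\tanh(\alpha d)I$ by Riccati comparison.

Fix $o\in N$. For $Y\subset\partial_\infty N$, let $\cone_oY$ be the union of the geodesic rays from $o$ to the points of $Y$, and let $T(Y)$ be its open $1$-neighborhood. Choose a maximal subset of $\cone_oU$ with mutual distances at least $1$, and let $A$ be the union of the open unit balls centered at its points. These balls form a locally finite cover of $\cone_oU$. Hence $A$ has locally finite perimeter, and
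\begin{equation}\label{data}
A\subset T(U\cup L),\qquad N\setminus A\subset T(U'\cup L).
\end{equation}
Nothing else about $A$ will be used. For $k=1,2,\dots$, let $E_k$ be a minimizer in $B(o,k)$ with data $A$.

\begin{lemma}\label{trap}
Each $x\in U\cup U'$ has an open neighborhood $V\subset\overline N$ such that, for all $k$ and almost everywhere in $V\cap N$,
\[
\chi_{E_k}=1\quad\text{if }x\in U,\qquad\chi_{E_k}=0\quad\text{if }x\in U'.
\]
\end{lemma}

\begin{proof}
By symmetry and \eqref{data}, it suffices to treat $x\in U'$. Take $\Omega$ from the SC condition with $W=U'$, and put $C=N\setminus\Omega$. The open set $\partial_\infty N\setminus\partial_\infty C$ lies in $\partial_\infty\Omega$, hence in $\ir\partial_\infty\Omega\subset U'$. So $U\cup L\subset\partial_\infty C$, and in particular $C\neq\emptyset$.

Let $d=\dist(\cdot,C)$. The closed convex set $\{d\le d(o)\}$ contains all segments from $o$ to points of $C$. It therefore contains their limits, among which are the rays that form $\cone_o(U\cup L)$. Choose $a\ge d(o)+1$ with $(n-1)\alpha\tanh(\alpha a)>H_0$. Then $A\subset\{d\le a\}$ by \eqref{data}. In view of \eqref{lap}, Lemma~\ref{maxpr} applies to $u=d-a$ and gives $m(E_k\cap\{d>a\})=0$ for all $k$.

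Two sequences at bounded distance from each other have the same limit points at infinity. Hence $\partial_\infty\{d\le a\}=\partial_\infty C$, which does not contain $x$. We take for $V$ the complement of the closure of $\{d\le a\}$ in $\overline N$.
\end{proof}

The following statement contains Theorem~\ref{main1}.

\begin{theorem}\label{main1b}
Every subsequence of $(E_k)$ has a further subsequence that converges in $L^1_\loc$ to an open local minimizer $Q$. Its boundary $M$ has generalized mean curvature $H$ towards $N\setminus Q$, and $\partial_\infty Q=U\cup L$, $\partial_\infty M=L$.
\end{theorem}

\begin{proof}
Given a test function $\eta$, the set $E_k$ satisfies \eqref{key} for all $G$ as soon as $\spt\eta\subset B(o,k)$. In particular, $\int\eta\,d\mu_{E_k}\le\int(|\nabla\eta|+H_0\eta)\,dm$ for large $k$, by \eqref{cacc}. By (a), a further subsequence converges in $L^1_\loc$ to a set $E$ of locally finite perimeter. Under this convergence the left side of \eqref{key} is lower semicontinuous and the right side is continuous. So $E$ satisfies \eqref{key} for all $G$ and $\eta$, and Lemma~\ref{open} provides $Q$ and $M=\partial Q$.

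By Lemma~\ref{trap} and the definition of $Q$, each point of $U$ has a neighborhood $V$ with $V\cap N\subset Q$, and each point of $U'$ has a neighborhood disjoint from $Q$. Hence $\partial_\infty Q=U\cup L$ and $\partial_\infty M\subset L$.

Now let $x\in L$, and let $V$ be a truncated open cone about $x$. Since $L=\bd U=\bd U'$, the cone contains a point of $U$ and a point of $U'$. The connected set $V\cap N$ therefore meets both $Q$ and $N\setminus Q$, and so it meets $M$. Such cones form a neighborhood basis at $x$, whence $x\in\partial_\infty M$.
\end{proof}

\begin{remark}\label{rmkSC}
The property $x\notin\partial_\infty(N\setminus\Omega)$ is used once, at the end of Lemma~\ref{trap}. The earlier papers describe the SC condition as the removal of a neighborhood of $x$ without displaying this formula, and their proofs rely on it in the same way. In \cite[Section 2]{RT} it makes the barrier tend to zero at $x$. In \cite[Lemma 4.1]{CHR3} and \cite[Section 3]{CHR} it shows that the intersection of the sets $N\setminus\Omega$ has no points at infinity outside the prescribed set.
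\end{remark}

\begin{remark}\label{rmkreg}
If $H$ is constant, the boundary of the local minimizer $Q$ is a smooth embedded hypersurface outside a closed set of Hausdorff dimension at most $n-8$, which is empty when $n\le7$; see \cite{Mas,Mor}. As in \cite{CHR}, this is needed only for the last assertion of Theorem~\ref{main2}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $E_k'$ be a minimizer in $B(o,k)$ with data $N\setminus A$, for the same constant $H>0$. Fix $k$, and write $E=E_k$, $E'=E_k'$, and $O=B(o,k+1)$. Outside $B(o,k)$ the sets $E\setminus E'$ and $E'\setminus E$ agree with $A$ and $N\setminus A$, respectively. The co-area formula gives
\[
\mu_{E\setminus E'}+\mu_{E'\setminus E}=|D(\chi_E-\chi_{E'})|\le\mu_E+\mu_{E'},
\]
and therefore
\[
\cF(E\setminus E';O)+\cF(E'\setminus E;O)\le\cF(E;O)+\cF(E';O)-2H\,m(E\cap E').
\]
By minimality, $m(E_k\cap E_k')=0$.

Since $N\setminus A$ satisfies \eqref{data} with $U$ and $U'$ exchanged, Theorem~\ref{main1b} applies to both sequences. Along a common subsequence they converge to open sets $Q_1$ and $Q_2$, whose boundaries $M_j$ have the required mean curvature and satisfy $\partial_\infty M_j=L$. The open set $Q_1\cap Q_2$ has measure zero, so it is empty.

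Let $n\le7$, and suppose that $p\in M_1\cap M_2$. By Remark~\ref{rmkreg}, $Q_1$ and $Q_2$ are disjoint smooth domains. Their outer normals at $p$ thus satisfy $\nu_2=-\nu_1$, and $M_2$ lies on the side of $M_1$ into which $\nu_1$ points. Comparing mean curvature vectors at $p$ gives $\langle H\nu_2,\nu_1\rangle\ge\langle H\nu_1,\nu_1\rangle$, that is, $-H\ge H$. This contradicts $H>0$.
\end{proof}

\end{document}
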